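\documentclass[12pt,a4paper,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{A\!\!}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\tR}{\widetilde{\mathcal{R}}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}

\title[Invariance principle for the boundary of the range]{Invariance principle\\ for the boundary of the range of random walks\\ in dimensions two and three}
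\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the fluctuations of the size of the boundary of the range for symmetric random walks with finite variance on $\Z^3$ and $\Z^2$. In $\Z^3$ the variance is asymptotic to a positive multiple of $n\log n$, and an almost sure invariance principle holds. In $\Z^2$ the relative fluctuation of the boundary is, to leading order, twice that of the cardinality of the range. This yields limit laws, Gaussian in the first case and non-Gaussian in the second, together with laws of the iterated logarithm. The method applies to all local functionals of the range.
\end{abstract}

\maketitle

\section{Introduction}

Consider a random walk $S_n=X_1+\dots+X_n$ on $\Z^d$, with $S_0=0$ and independent, identically distributed steps. Its range at time $n$ and the (inner) boundary of a set $A\subseteq\Z^d$ are
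\[
\calR_n=\{S_1,\dots,S_n\},\qquad
\partial A=\{x\in A:\ y\notin A\text{ for some $y\in\Z^d$ with }|y-x|=1\}.
\]
We put $\tau^x_A=\inf\{n\ge1:x+S_n\in A\}$ and omit $x$ when it equals $0$. For a transient walk, $\Capa(A)=\sum_{x\in A}\Prob(\tau^x_A=\infty)$ is the capacity of a finite set $A$.

The size of the boundary is a \emph{local functional}. By this we mean a function of finite sets of the form
\begin{equation}\label{local}
F(A)=\sum_{x\in\Z^d}f(A_x),\qquad A_x=(A-x)\cap K,
\end{equation}
where $K\ni0$ is a fixed finite set and $f$ is a real function on the subsets of $K$ with $f(\emptyset)=0$. We obtain $|\partial A|$ from $K=\{x:|x|\le1\}$ and $f(P)=\Ind_{\{0\in P\}}-\Ind_{\{P=K\}}$. Other examples are the cardinality $|A|$ and the volume $|A-J|$ of the sausage $A-J=\{a-b:a\in A,\,b\in J\}$. Adding one point to $A$ changes $F(A)$ by a bounded amount, so it does not matter whether $S_0$ is counted in the range. We write $F_n=F(\calR_n)$.

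Our purpose is to find the fluctuations of $|\partial\calR_n|$, and of $F_n$ in general, for $d=3$ and $d=2$. In both dimensions we show that the centered process is a deterministic multiple of $|\calR_n|-\E|\calR_n|$, up to a term of smaller order (Theorems \ref{T3} and \ref{T2}). There are two ingredients. The first is the scheme which Cygan, Sandri\'c and \v{S}ebek \cite{CSS} used for the capacity and the cardinality of the range. One writes the functional as a sum of independent block contributions minus defects caused by intersections, bounds the moments of the defects, and embeds the sum in a Brownian motion. That scheme builds on \cite{JP1,LG1,BK,DO}. In \cite{CSS} a defect at time scale $n$ is much smaller than $\sqrt n$. In our dimensions it is not, and the defects themselves produce the fluctuations. The second ingredient is an averaging lemma which shows that the defects of different local functionals are asymptotically \emph{proportional}. Subtracting the right multiple of $|\calR_n|$ therefore gives a functional with small defects, to which the scheme applies.

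The cardinality of the range has been studied since the work of Dvoretzky and Erd\H{o}s \cite{DE}. Jain and Pruitt \cite{JP1,JP2} found its variance for $d=3$ and $d=2$, and proved asymptotic normality in the former case. Le Gall \cite{LG1} identified the planar limit in terms of the renormalized self-intersection local time of Brownian motion. Strong approximations are due to Bass and Kumagai \cite{BK} for $d=3$ and to Bass and Rosen \cite{BR} for $d=2$. The planar laws of the iterated logarithm were completed in \cite{BCR}.

Less is known about the boundary. It governs the entropy of the range, as shown by Benjamini, Kozma, Yadin and Yehudayoff \cite{BKYY}. Okada \cite{Ok} proved a law of large numbers and showed that for planar simple random walk the mean is asymptotic to a constant times $n/\log^2n$. Deligiannidis, Gou\"ezel and Kosloff \cite{DGK} proved the corresponding almost sure statement for centered planar walks with finite variance. The closest result to ours is that of Asselah and Schapira \cite{AS}. For simple random walk they proved a central limit theorem when $d\ge4$, and the upper bound $\Var|\partial\calR_n|=O(n\log n)$ when $d=3$. This left open the true order of the variance and the limit law in dimension three. To our knowledge these questions have remained open, as have their planar counterparts. For recent work on other functionals of the trace, such as the graph distance, see \cite{AO,AOS}.

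Two earlier lines of work suggest the form of our answer. Le Gall \cite{LG2,LG3} showed that the shape of a Wiener sausage enters its fluctuations only through its capacity, which appears squared in the leading term. Hamana \cite{Ha} showed that the number of sites visited exactly $k$ times by a planar walk fluctuates on the scale $n/\log^3n$, which is the scale we find for the boundary. We do not use these results.

\subsection*{Assumptions and main results}
The following condition is in force throughout the article. It holds for simple random walk.

\begin{assumption}\label{A1}
The law of $X_1$ is symmetric, its support generates the group $\Z^d$, and it has a finite covariance matrix $\Gamma$.
\end{assumption}

In the plane we also use a condition on the functional.

\begin{assumption}\label{A2}
The function $f$ in \eqref{local} satisfies $f(K)=0$.
\end{assumption}

The boundary satisfies \textbf{A}\ref{A2}, and so does $F(A)-f(K)|A|$ for every local functional $F$.

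We begin with $d=3$. By \cite{JP1} there is $\sigma>0$ such that
\begin{equation}\label{JP}
\Var|\calR_n|\sim\sigma^2n\log n .
\end{equation}
By M\"obius inversion, $f$ has a unique expansion $f(P)=\sum_Jc_J\Ind_{\{P\cap J\ne\emptyset\}}$ over the non-empty sets $J\subseteq K$. Thus $F(A)=\sum_Jc_J|A-J|$, and we define
\begin{equation}\label{kappa}
\kappa_F=\sum_{J}c_J\,\frac{\Capa(J)^2}{\Capa(\{0\})^2}.
\end{equation}
For a random variable $Y$ we write $\overline Y=Y-\E Y$ and $\|Y\|_p=(\E|Y|^p)^{1/p}$.

\begin{theorem}\label{T3}
Assume \textbf{A}\ref{A1} and $d=3$. For every local functional $F$ and every $p\ge2$,
\begin{equation}\label{T3a}
\big\|\overline F_n-\kappa_F\overline{|\calR_n|}\big\|_p=O(\sqrt n).
\end{equation}
There exist a continuous non-decreasing function $v(t)\sim\sigma^2t\log t$ and, on an extension of the probability space, a standard Brownian motion $\{B_t\}_{t\ge0}$ such that for every local functional $F$ and every $\eps>0$,
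\begin{equation}\label{T3b}
\overline F_n-\kappa_FB_{v(n)}=O\big(\sqrt n\,(\log n)^\eps\big)\quad\text{a.s.}
\end{equation}
For $F(A)=|\partial A|$ we have $\kappa_F>0$.
\end{theorem}

Combining this with \eqref{JP} and with Khintchine's and Chung's laws for Brownian motion gives the following.

\begin{corollary}\label{C3}
Assume \textbf{A}\ref{A1}, $d=3$ and $\kappa_F\neq0$, as is the case for $F_n=|\partial\calR_n|$. Put $\sigma_F=|\kappa_F|\sigma$. Then
\[
\Var F_n\sim\sigma_F^2\,n\log n,\qquad
\frac{\overline F_n}{\sqrt{n\log n}}\xrightarrow{(d)}\mathcal N(0,\sigma_F^2),
\]
and almost surely
\[
\limsup_{n\to\infty}\frac{\pm\overline F_n}{\sqrt{n\log n\log\log n}}=\sqrt2\,\sigma_F,\qquad
\liminf_{n\to\infty}\frac{\max_{m\le n}|\overline F_m|}{\sqrt{n\log n/\log\log n}}=\frac{\pi}{\sqrt8}\,\sigma_F .
\]
\end{corollary}

For the cardinality itself, \eqref{T3b} is a variant of the invariance principle of \cite{BK}. The new points are the comparison \eqref{T3a} and the positivity of $\kappa_F$. To prove \eqref{T3a} we show that the defects of $F(A)-\kappa_F|A|$ are of order $n^{1/2-\delta}$, although those of $|A|$ are of order $n^{1/2}$. Positivity is not visible from the alternating sum \eqref{kappa}, and we obtain it from a different formula for $\kappa_F$.

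We turn to $d=2$. Here there is one more example of interest. For simple random walk let $H_n$ be the number of \emph{holes}, that is, of finite nearest-neighbor components of $\Z^2\setminus\calR_n$. The union of the closed unit squares centered at the points of $\calR_n$ is connected, so its Euler characteristic is $1-H_n$. Counting vertices, edges and squares gives $H_n=1+F_n$ with
\begin{equation}\label{holes}
F(A)=|A-\{0,e_1\}|+|A-\{0,e_2\}|-|A-\{0,1\}^2|-|A| ,
\end{equation}
where $e_1,e_2$ are the coordinate vectors. This functional satisfies \textbf{A}\ref{A2} with $K=\{0,1\}^2$.

\begin{theorem}\label{T2}
Assume \textbf{A}\ref{A1}, \textbf{A}\ref{A2} and $d=2$, and put $\theta_n=\E F_n/\E|\calR_n|$. For every $p\ge2$ and $\eps>0$,
\begin{align}
\big\|\overline F_n-2\theta_n\overline{|\calR_n|}\big\|_p&=O\Big(\frac{n(\log\log n)^2}{\log^4n}\Big),\label{T2a}\\
\overline F_n-2\theta_n\overline{|\calR_n|}&=O\Big(\frac{n}{(\log n)^{4-\eps}}\Big)\quad\text{a.s.}\label{T2b}
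\end{align}
The limit $\beta_F=\lim_{n\to\infty}n^{-1}(\log n)^2\,\E F_n$ exists and is finite. It is positive for the boundary and, in the case of simple random walk, for the number of holes.
\end{theorem}

To draw consequences we recall what is known about the planar range under \textbf{A}\ref{A1}. By \cite{JP2},
\begin{equation}\label{rn}
r_n:=\Prob(\tau_{\{0\}}>n)\sim\frac{2\pi\sqrt{\det\Gamma}}{\log n},\qquad \E|\calR_n|\sim nr_n,
\end{equation}
and $\Var|\calR_n|\sim c\,n^2/\log^4n$ with $c>0$. Let $Q_n=\log n\,(|\calR_n|/\E|\calR_n|-1)$. By \cite{LG1}, $Q_n$ converges in law to $-2\pi\gamma$, where $\gamma$ is the centered self-intersection local time of standard planar Brownian motion on $\{0\le s<t\le1\}$. By \cite{BCR}, almost surely $\limsup Q_n/\log\log\log n=1$ and $\liminf Q_n/\log\log n=-\Theta$ for a constant $\Theta\in(0,\infty)$. Dividing \eqref{T2a} and \eqref{T2b} by $\E F_n$ transfers these statements to $F_n$.

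\begin{corollary}\label{C2}
Assume \textbf{A}\ref{A1}, \textbf{A}\ref{A2}, $d=2$ and $\beta_F\ne0$, as is the case for $F_n=|\partial\calR_n|$. Then $\Var F_n\sim c_F\,n^2/\log^6n$ for some $c_F>0$,
\[
\frac{\log^3n}{n}\,\overline F_n\xrightarrow{(d)}-4\pi\beta_F\,\gamma,
\]
and almost surely
\[
\limsup_{n\to\infty}\frac{\log n}{\log\log\log n}\Big(\frac{F_n}{\E F_n}-1\Big)=2,\qquad
\liminf_{n\to\infty}\frac{\log n}{\log\log n}\Big(\frac{F_n}{\E F_n}-1\Big)=-2\Theta .
\]
\end{corollary}

The factor $2$ has a simple origin. When two pieces of a planar path meet near a site, typically at least one of them covers the whole neighborhood of that site. Each piece thus erases the boundary of the other on their intersection. The cardinality loses this intersection once, and the boundary loses its share of it twice.

Section \ref{S3} contains the decomposition, the averaging lemma and the proof of Theorem \ref{T3}. Section \ref{S2} is devoted to Theorem \ref{T2}. The assertions about the constants $\kappa_F$ and $\beta_F$ are proved in the appendix (Section \ref{App}).

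\section{The Three-Dimensional Process}\label{S3}

We first set up notation and prove two lemmas which hold in every dimension. Constants $C,c>0$ may depend on the walk, on $K$ and $f$, and on fixed exponents such as $p$, but not on time parameters. We write $\calR(r,s]=\{S_{r+1},\dots,S_s\}$, and $\tR_t$ is the range of an independent copy $\widetilde S$ of the walk. We put $A^+=A-K=\{x:A_x\ne\emptyset\}$. For a function $\psi$ on $\Z^d$, its $\ell^1$ and $\ell^2$ norms are denoted by $|\psi|_1$ and $|\psi|_2$.

The characteristic function $\varphi$ of $X_1$ is real, and by \cite[Section 7]{Sp},
\begin{equation}\label{heat}
\sup_x\Prob(S_t=x)\le C(1+t)^{-d/2},\qquad 1-\varphi(\xi)\ge c|\xi|^2\quad(\xi\in[-\pi,\pi]^d).
\end{equation}
Decomposing according to the last visit to $x+J$ and summing over $x$ gives
\begin{equation}\label{lastexit}
\E|\calR_m-J|=\sum_{t=0}^{m-1}\sum_{b\in J}\Prob(\tau^b_J>t).
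\end{equation}

The \emph{defect} of $F$ on a pair of finite sets is
\begin{equation}\label{defect}
V_F(A,A')=F(A)+F(A')-F(A\cup A')=\sum_x\big(f(A_x)+f(A'_x)-f(A_x\cup A'_x)\big).
\end{equation}
It is linear in $F$, it equals $|A\cap A'|$ for the cardinality, and
\begin{equation}\label{crude}
|V_F(A,A')|\le C|A^+\cap A'^+| .
\end{equation}
We put $V^F_{r,s,t}=V_F(\calR(r,s],\calR(s,t])$. Seen from $S_s$, the reversed past and the future are independent copies of the walk. The set $\calR(r,s]-S_s$ differs from the range of the reversed walk at time $s-r$ in at most two points. Hence
\begin{equation}\label{reverse}
\|V^F_{r,s,t}\|_p\le\|V_F(\calR_{s-r},\tR_{t-s})\|_p+C,
\end{equation}
where $C$ depends only on $|K|$ and on an upper bound for $\max|f|$.

\begin{lemma}\label{decomp}
Let $0=t_0<\dots<t_N=n$ and $U_j=F(\calR(t_{j-1},t_j])$. Then $U_1,\dots,U_N$ are independent and
\[
F_n=\sum_{j=1}^NU_j-\sum_{l=1}^{\lceil\log_2N\rceil}\Delta_l,\qquad \Delta_l=\sum_{(r,s,t)\in I_l}V^F_{r,s,t}.
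\]
Here $I_l$ is a deterministic set of at most $2^{1-l}N$ triples for which the intervals $(r,t]$ are disjoint, and each of $(r,s]$, $(s,t]$ consists of at most $2^{l-1}$ of the original intervals. For $p\ge2$,
\[
\Big\|\sum_j\overline U_j\Big\|_p^2\le C\sum_j\|U_j\|_p^2,\qquad
\|\overline\Delta_l\|_p^2\le C\sum_{(r,s,t)\in I_l}\|V^F_{r,s,t}\|_p^2 .
\]
\end{lemma}

\begin{proof}
Merge neighboring intervals in pairs, leaving the last one alone if their number is odd, and repeat until one interval remains. Each merger produces one defect, and $I_l$ lists the mergers of round $l$. By translation invariance, $U_j$ and $V^F_{r,s,t}$ depend only on the steps taken in $(t_{j-1},t_j]$ and $(r,t]$, respectively. Both inequalities are therefore instances of the Marcinkiewicz--Zygmund inequality for independent summands.
\end{proof}

The next lemma is the averaging statement. A local pattern count whose total mass has mean zero on a short block is nearly orthogonal, when summed over many blocks, to any given function.

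\begin{lemma}\label{average}
Let $m$ be odd and $A^i=\calR((i-1)m,im]$. Let $h$ be a real function on the subsets of $K$ such that $h(\emptyset)=0$ and $\E\sum_xh(A^1_x)=0$. For $i_0,N\ge1$ put $W(x)=\sum_{i_0<i\le N}h(A^i_x)$. Then for every finitely supported $\psi:\Z^d\to\mathbb R$,
\[
\E\Big(\sum_xW(x)\psi(x)\Big)^2\le C\max|h|^2\,(i_0m)^{-d/2}\,Nm^2\,|\psi|_2^2 .
\]
\end{lemma}

\begin{proof}
We may assume $\max|h|\le1$ and $N>i_0$. Let $W_0(x)=\sum_{i=1}^{N-i_0}h(A^i_x)$. The field $W$ is a copy of $W_0$ translated by the independent vector $S_{i_0m}$. By \eqref{heat} and Parseval's identity, the left-hand side is at most
\[
C(i_0m)^{-d/2}\sum_z\E\Big(\sum_xW_0(x)\psi(x+z)\Big)^2
\le C(i_0m)^{-d/2}\,|\psi|_2^2\,\sup_{\xi\ne0}\E|\widehat W_0(\xi)|^2 ,
\]
where $\widehat W_0(\xi)=\sum_xW_0(x)e^{\ii\xi\cdot x}$ and $\xi\in[-\pi,\pi]^d$. It remains to show that the supremum is at most $CNm^2$.

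Put $Z_i(\xi)=\sum_xh(A^i_x)e^{\ii\xi\cdot(x-S_{(i-1)m})}$, so that $\widehat W_0(\xi)=\sum_ie^{\ii\xi\cdot S_{(i-1)m}}Z_i(\xi)$. The variable $Z_i(\xi)$ depends only on the steps of block $i$, and $|Z_i(\xi)|\le|K|m$. Expanding the square and using independence,
\begin{equation}\label{square}
\E|\widehat W_0(\xi)|^2\le CNm^2+2N\,\big|\E Z_1(\xi)\big|\,\big|\E[Z_1(-\xi)e^{\ii\xi\cdot S_m}]\big|\,\sup_{k\ge0}\Big|\sum_{l=0}^k\varphi(\xi)^{ml}\Big| .
\end{equation}
Since the total mass has mean zero, $\E Z_1(\xi)=\E\sum_xh(A^1_x)(e^{\ii\xi\cdot x}-1)$. Only the points $x=S_t-b$ with $t\le m$ and $b\in K$ contribute, and $\E|S_t-b|\le C\sqrt m$. Thus
\[
|\E Z_1(\xi)|\le Cm\min(1,\sqrt m\,|\xi|).
\]
The second expectation in \eqref{square} equals $\E\sum_xh(A^1_x)(e^{\ii\xi\cdot(S_m-x)}-1)$ and obeys the same bound.

The geometric sums in \eqref{square} are bounded by $2/(1-\varphi^m)$. If $\varphi<0$, then $1-\varphi^m\ge1$ because $m$ is odd. If $\varphi\ge0$, then $1-\varphi^m\ge1-e^{-m(1-\varphi)}$. In both cases \eqref{heat} gives $1-\varphi(\xi)^m\ge c\min(1,m|\xi|^2)$. The minima cancel in \eqref{square}, and the lemma follows.
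\end{proof}

For the rest of this section $d=3$. Let $G_n(x)=\sum_{t=0}^n\Prob(S_t\in x+K-K)$. Since $S_t-\widetilde S_{t'}$ has the law of $S_{t+t'}$, \eqref{heat} yields
\begin{equation}\label{green}
\sum_xG_n(x)^2\le C\sqrt n,\qquad \sum_x\Prob(S_t\in x+K)\,G_n(x)\le Ct^{-1/2}\quad(n,t\ge1).
\end{equation}
The following bound is standard; compare \cite{LGR}.

\begin{lemma}\label{inter}
For every $p\ge1$ we have $\big\||\calR_n^+\cap\tR_n^+|\big\|_p\le C\sqrt n$. Consequently, $\|V^F_{r,s,t}\|_p\le C\sqrt{t-r}$ for every local functional $F$.
\end{lemma}

\begin{proof}
Let $p$ be an integer. Ordering the times of visits to the sets $x_j+K$, we get
\[
\Prob(x_1,\dots,x_p\in\calR_n^+)\le\sum_\pi\prod_{j=1}^pG_n(x_{\pi(j)}-x_{\pi(j-1)}),
\]
where $\pi$ runs over permutations and $x_{\pi(0)}=0$. Square this and sum over $x_1,\dots,x_p$. By the Cauchy--Schwarz inequality, $\E|\calR_n^+\cap\tR_n^+|^p\le(p!)^2(\sum_xG_n(x)^2)^p$. Now apply \eqref{green}, and then \eqref{crude} and \eqref{reverse}.
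\end{proof}

\begin{lemma}\label{prop3}
For every $p\ge2$ there is $\delta>0$ such that for all $1\le s,t\le n$,
\[
\big\|V_F(\calR_s,\tR_t)-\kappa_F|\calR_s\cap\tR_t|\big\|_p\le Cn^{1/2-\delta}.
\]
\end{lemma}

\begin{proof}
By linearity we may take $F(A)=|A-J|$ with $J\subseteq K$. Then $\kappa_F=k^2$, where $k=\Capa(J)/\Capa(\{0\})$. Let $u,w,\tilde u,\tilde w$ be the indicators of $\calR_s-J$, $\calR_s$, $\tR_t-J$, $\tR_t$. The variable to be estimated is
\[
Y=\sum_x(u\tilde u-k^2w\tilde w)=\sum_x(u-kw)\tilde u+k\sum_xw(\tilde u-k\tilde w).
\]
Lemma \ref{inter} gives $\|Y\|_{2p-1}\le C\sqrt n$, and $\E|Y|^p\le(\E|Y|)^{1/2}(\E|Y|^{2p-1})^{1/2}$. As the two walks play symmetric roles, it suffices to prove that
\begin{equation}\label{goal3}
\E\Big|\sum_x(u(x)-kw(x))\psi(x)\Big|\le Cn^{15/32}\qquad\text{for }\psi\in\{\tilde u,\tilde w\}.
\end{equation}
Note that $\psi$ is independent of $S$, that $\E\psi(x)\le G_n(x)$, and that $|\psi|_2^2\le Cn$.

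Choose an odd $m$ comparable to $n^{1/8}$. Put $i_0=\lceil n^{3/4}\rceil$, $g=i_0m$ and $N=\lfloor s/m\rfloor$, so that $g$ is comparable to $n^{7/8}$. Let $k_m=\E|\calR_m-J|/\E|\calR_m|$. By \eqref{heat}, $\Prob(j<\tau^b_J<\infty)\le C(1+j)^{-1/2}$. Hence \eqref{lastexit} gives $\E|\calR_m-J|=m\Capa(J)+O(\sqrt m)$, and $|k_m-k|\le Cm^{-1/2}$. By Lemma \ref{inter}, replacing $k$ by $k_m$ in \eqref{goal3} costs at most $C\sqrt{n/m}\le Cn^{7/16}$.

The function $h(P)=\Ind_{\{P\cap J\ne\emptyset\}}-k_m\Ind_{\{0\in P\}}$ satisfies the hypotheses of Lemma \ref{average}. With $A^i$ and $W$ as there, conditioning on $\psi$ gives
\[
\Big\|\sum_xW(x)\psi(x)\Big\|_2\le Cg^{-3/4}(nm)^{1/2}n^{1/2}\le Cn^{13/32}.
\]
For numbers $a_i\in\{0,1\}$ we have $0\le\sum_ia_i-\max_ia_i\le\sum_{i<j}a_ia_j$. Therefore
\[
|u-k_mw-W|\le C\Big(\Ind_{\calR_g^+}+\Ind_{\calR(Nm,s]^+}+\sum_{i_0<i<j\le N}\Ind_{(A^i)^+}\Ind_{(A^j)^+}\Big).
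\]
We multiply by $\psi$, sum over $x$ and take expectations. By \eqref{green}, the first term contributes at most $C\sum_xG_g(x)G_n(x)\le C(gn)^{1/4}\le Cn^{15/32}$. The second contributes at most $Cm$.

For the third term, suppose that $S_y\in x+K$ at a time $y$ in block $i$. By \eqref{heat}, the conditional expected number of visits to $x+K$ after time $im$ is at most $C(1+im-y)^{-1/2}$. The second bound in \eqref{green} now shows that the contribution is at most
\[
C\sum_{i_0<i\le N}\ \sum_{(i-1)m<y\le im}y^{-1/2}(1+im-y)^{-1/2}\le C\sum_{i\le N}i^{-1/2}\le C\sqrt{n/m}\le Cn^{7/16}.
\]
This proves \eqref{goal3}.
\end{proof}

\begin{lemma}\label{moments}
Let $p>2$ and let $F$ be a local functional. In the setting of Lemma \ref{decomp},
\begin{equation}\label{blockerror}
\Big\|\overline F_n-\sum_{j=1}^N\overline U_j\Big\|_p\le C\sqrt n\,\log(2N).
\end{equation}
Moreover,
\begin{equation}\label{maximal}
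\Big\|\max_{j\le n}|\overline F_j|\Big\|_p\le
\begin{cases}C\sqrt n\,\log(2n)&\text{in general},\\ C\sqrt n&\text{if }\kappa_F=0.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
The intervals merged in one round are disjoint, so Lemmas \ref{decomp} and \ref{inter} give $\|\overline\Delta_l\|_p\le C\sqrt n$. This proves \eqref{blockerror}.

Now take $t_j=j$. The $U_j$ are then constant, and \eqref{blockerror} gives $\|\overline F_n\|_p\le C\sqrt n\log(2n)$. If $\kappa_F=0$, Lemma \ref{prop3} and \eqref{reverse} improve the bound for round $l$ to
\[
\|\overline\Delta_l\|_p\le C(2^{-l}n)^{1/2}\,2^{l(1/2-\delta)}=C\sqrt n\,2^{-l\delta},
\]
and so $\|\overline F_n\|_p\le C\sqrt n$.

To pass to the maximum, let $M_l=\|\max_{j\le2^l}|\overline F_j|\|_p$. For $1\le j\le2^l$,
\[
F_{2^l+j}=F_{2^l}+F(\calR(2^l,2^l+j])-V^F_{0,2^l,2^l+j}.
\]
By \eqref{crude}, the last term is bounded, uniformly in $j$, by $C|\calR_{2^l}^+\cap\calR(2^l,2^{l+1}]^+|$. This intersection is the defect of the functional $|A^+|$, so its $L^p$ norm is at most $C2^{l/2}$. The maximum of two non-negative variables with $L^p$ norm $M_l$ has norm at most $2^{1/p}M_l$. Hence
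\[
M_{l+1}\le2^{1/p}M_l+\|\overline F_{2^l}\|_p+C2^{l/2}.
\]
Since $1/p<1/2$, iterating gives \eqref{maximal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The local functional $D(A)=F(A)-\kappa_F|A|$ has $\kappa_D=0$, so \eqref{maximal} implies \eqref{T3a}. It also gives
\[
\Prob\Big(\max_{n\le2^{k+1}}|\overline D_n|>2^{k/2}k^\eps\Big)\le Ck^{-\eps p},
\]
which is summable for large $p$. Thus $\overline D_n=O(\sqrt n(\log n)^\eps)$ a.s., and it is enough to prove \eqref{T3b} for the cardinality.

Let $n_0=0$, $n_1=1$, $n_2=2$. For $k\ge1$ divide $(2^k,2^{k+1}]$ into $\min(2^k,k^{16})$ intervals with integer endpoints whose lengths differ by at most one, and let $n_3<n_4<\dots$ be their right endpoints. Below $k=k(i)$ is defined by $2^k<n_i\le2^{k+1}$. For large $i$ we have $i\le Ck^{17}$, and $n_i-n_{i-1}$ is comparable to $2^kk^{-16}$. Put $U_j=|\calR(n_{j-1},n_j]|$ and $v(n_i)=\sum_{j\le i}\Var U_j$, and extend $v$ by linear interpolation. Since $\log(n_j-n_{j-1})\sim\log n_j$, \eqref{JP} gives $v(t)\sim\sigma^2t\log t$ and $v(n_{i+1})-v(n_i)\le C2^kk^{-15}$.

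Consider
\[
Y_i=\max_{n_i\le n\le n_{i+1}}\Big|\overline{|\calR_n|}-\sum_{j\le i}\overline U_j\Big| .
\]
For such $n$ we have $|\calR_n|=|\calR_{n_i}|+|\calR(n_i,n]|-|\calR_{n_i}\cap\calR(n_i,n]|$, and the last term increases with $n$. Apply \eqref{blockerror} to the first term, \eqref{maximal} to the second and Lemma \ref{inter} to the third. This yields $\|Y_i\|_p\le C2^{k/2}\log(2k)$ for all $p>2$. There are at most $k^{16}$ indices $i$ for each $k$. Markov's inequality with large $p$ and the Borel--Cantelli lemma therefore give
\begin{equation}\label{Yi}
Y_i=O(2^{k/2}k^\eps)\quad\text{a.s.}
\end{equation}

The variables $\overline U_j$ are independent and centered. By the Skorohod embedding theorem \cite{Sk}, there are a standard Brownian motion and independent non-negative variables $T_j$ such that
\[
\{B_{T_1+\dots+T_i}\}_{i\ge1}\overset{d}{=}\Big\{\sum_{j\le i}\overline U_j\Big\}_{i\ge1},\qquad
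\E T_j=\Var U_j,\qquad \E T_j^2\le C\,\E\overline U_j^4 .
\]
By the transfer theorem \cite[Theorem 6.10]{Ka}, after extending the probability space we may assume that the two sequences coincide almost surely. From \eqref{maximal},
\[
\sum_{j:\,n_j\le2^{k+1}}\Var T_j\le C\sum_{l\le k}l^{16}\,(2^ll^{-16})^2\,l^4\le C4^kk^{-12}.
\]
By Kolmogorov's inequality, the probability that $|T_1+\dots+T_i-v(n_i)|>2^kk^{-4}$ for some $n_i\le2^{k+1}$ is at most $Ck^{-4}$. The Gaussian tail of the Brownian maximum gives
\[
\Prob\Big(|B_s-B_t|>2^{k/2}\text{ for some }s,t\le2^kk^2\text{ with }|s-t|\le2^{k+1}k^{-4}\Big)\le Ck^6e^{-ck^4}.
\]
Both bounds are summable in $k$. It follows that
\begin{equation}\label{osc}
\sup_{n_i\le t\le n_{i+1}}\big|B_{T_1+\dots+T_i}-B_{v(t)}\big|=O(2^{k/2})\quad\text{a.s.}
\end{equation}
Together, \eqref{Yi} and \eqref{osc} prove \eqref{T3b}. The estimate \eqref{osc} also shows that restricting $B_{v(t)}$ to integer $t$ does not affect the laws of the iterated logarithm used in Corollary \ref{C3}. The positivity of $\kappa_F$ for the boundary is Lemma \ref{kappapos}.
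\end{proof}

\section{The Planar Process}\label{S2}

In this section $d=2$, and \textbf{A}\ref{A1} and \textbf{A}\ref{A2} hold. We take $n$ large and abbreviate $L=\log n$ and $\lambda=\log\log n$. Let
\[
A^*=\{x:\ A_x\ne\emptyset\text{ and }A_x\ne K\}
\]
be the set of sites whose window is partly covered by $A$. By \textbf{A}\ref{A2}, only these sites contribute to $F(A)$. We will use that $(A\cup A')^*\subseteq A^*\cup A'^*$ and $(A\cup A')^+=A^+\cup A'^+$. For a function $\omega\ge0$ on $\Z^2$ we write $\omega(A)=\sum_{x\in A}\omega(x)$. Finally, let
\[
\mu_n=\E F_n/n,\qquad \rho_n=\E|\calR_n|/n,
\]
so that $\theta_n=\mu_n/\rho_n$. By \eqref{rn}, $\rho_n$ is comparable to $1/L$.

\begin{lemma}\label{size}
For $p\ge2$ and $m\ge2$ we have $\||\calR_m^+|\|_p\le Cm/\log m$ and $\||\calR_m^*|\|_p\le Cm/\log^2m$. In particular, $|\mu_n|\le C/L^2$ and $|\theta_n|\le C/L$.
\end{lemma}

\begin{proof}
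Fix $z\ne0$, and put $a_t=\Prob(\tau_{\{0,z\}}>t)$ and $b_t=\Prob(\tau_{\{z\}}>t)$. Decomposing at the first visit to $y$ and reversing the path before that visit, we find
\begin{equation}\label{pair}
\E\,\big|\{y\in\calR_m:\ y+z\notin\calR_m\}\big|=\sum_{t=1}^ma_{t-1}b_{m-t}.
\end{equation}
Clearly $a_t\le r_t$. With positive probability the walk reaches $-z$ before returning to $0$, and so $r_t\ge c\,b_t$. By \eqref{rn}, the sum in \eqref{pair} is at most $Cm/\log^2m$. Every $x\in\calR_m^*$ has $x+b\in\calR_m$ and $x+b'\notin\calR_m$ for some $b,b'\in K$. Hence $\E|\calR_m^*|\le Cm/\log^2m$. Also $\E|\calR_m^+|\le|K|\,\E|\calR_m|\le Cm/\log m$.

For higher moments, cut $(0,m]$ into intervals of length $\lfloor\sqrt m\rfloor$ and one shorter interval. Then $|\calR_m^*|$ is at most a sum of $O(\sqrt m)$ independent variables bounded by $C\sqrt m$. This sum has mean at most $Cm/\log^2m$, and its centered $L^p$ norm is at most $Cm^{3/4}$. The same argument applies to $|\calR_m^+|$.
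\end{proof}

The next lemma replaces Lemma \ref{inter}. Up to a factor $\lambda$, intersecting a set with an independent range reduces its size by $1/L$, and intersecting it with the partly covered sites reduces it by $1/L^2$.

\begin{lemma}\label{hit}
Let $a\ge1$ and $p\ge2$. Partition $(0,s]$, where $s\le n$, into at most $L^a$ intervals, and let $A^j$ be the corresponding pieces of the range. For every $\omega:\Z^2\to[0,L^a]$,
\[
\Big\|\sum_j\omega\big((A^j)^+\big)\Big\|_p\le C\Big(\frac{\lambda}{L}|\omega|_1+\frac n{L^a}\Big),\qquad
\Big\|\sum_j\omega\big((A^j)^*\big)\Big\|_p\le C\Big(\frac{\lambda}{L^2}|\omega|_1+\frac n{L^a}\Big).
\]
\end{lemma}

\begin{proof}
We prove the second bound; the first is obtained in the same way. Let $m=\lceil nL^{-3a}\rceil$, and cut each interval into cells of length $m$ and one shorter remainder. The remainders contribute at most $CmL^{2a}\le CnL^{-a}$. There are at most $L^{3a}$ cells, which we number in order of time. If $A$ is the range of cell $i$, put $Y_i=\omega(A^*)$, and let $\mathcal F_i$ be the $\sigma$-field generated by the walk up to the end of that cell ($\mathcal F_0$ is trivial). We have $0\le Y_i\le CmL^a$.

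For $j\ge i+2$, at least $(j-i-1)m$ steps separate cell $i$ from cell $j$. The displacement during these steps is independent of $\mathcal F_i$ and of the steps in cell $j$. By \eqref{heat} and Lemma \ref{size},
\[
\E[Y_j\mid\mathcal F_i]\le\frac{C|\omega|_1}{(j-i-1)m}\,\E|\calR_m^*|\le\frac{C|\omega|_1}{(j-i-1)L^2}.
\]
Summing over $j$, we obtain $\E[\sum_{j\ge i}Y_j\mid\mathcal F_i]\le M$ for all $i\ge0$, where $Y_0=0$ and $M=C(\lambda L^{-2}|\omega|_1+nL^{-a})$. Kac's moment argument finishes the proof. For integer $p$, conditioning successively on $\mathcal F_{i_{p-1}},\dots,\mathcal F_{i_1}$ gives
\[
\E\Big(\sum_iY_i\Big)^p\le p!\sum_{i_1\le\dots\le i_p}\E[Y_{i_1}\cdots Y_{i_p}]\le p!\,M^p .\qedhere
\]
\end{proof}

Conditioning on one of the two walks, Lemmas \ref{size} and \ref{hit} give, for $s,t\le n$,
\begin{equation}\label{inter2}
\big\||\calR_s\cap\tR_t|\big\|_p\le C\frac{n\lambda}{L^2},\qquad
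\big\||\calR_s^*\cap\tR_t^*|\big\|_p\le C\frac{n\lambda}{L^4}.
\end{equation}
We also need to control the overlaps of many blocks of one walk. Let $A^i=\calR((i-1)m,im]$ for $1\le i\le N$, let $A=\calR_{Nm}$ be their union, and put
\[
\omega_1=\sum_{i\ne j}\Ind_{(A^i)^*}\Ind_{(A^j)^+},\qquad \omega_2=\sum_{i\ne j}\Ind_{(A^i)^+}\Ind_{(A^j)^+}.
\]
Then
\begin{equation}\label{pointwise}
\Big|f(A_x)-\sum_if(A^i_x)\Big|\le C\omega_1(x),\qquad
\Big|\Ind_A(x)-\sum_i\Ind_{A^i}(x)\Big|\le\omega_2(x).
\end{equation}
The second inequality is clear. The left side of the first vanishes if at most one block meets $x+K$. By \textbf{A}\ref{A2}, it also vanishes if no block covers $x+K$ partly. In the remaining case, if $q\ge1$ blocks cover $x+K$ partly, the left side is at most $(q+1)\max|f|$, while $\omega_1(x)\ge q$.

\begin{lemma}\label{overlap}
Let $a\ge1$ and $p\ge2$. If $nL^{-a}\le m\le n$ and $Nm\le n$, then
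\begin{equation}\label{omega}
\big\||\omega_1|_1\big\|_p\le C\frac{n\lambda}{L^3},\qquad \big\||\omega_2|_1\big\|_p\le C\frac{n\lambda}{L^2}.
\end{equation}
Moreover, for $nL^{-a}\le s\le n$,
\begin{equation}\label{slow}
|\mu_n-\mu_s|\le C\frac{\lambda}{L^3},\qquad |\rho_n-\rho_s|\le C\frac\lambda{L^2},\qquad|\theta_n-\theta_s|\le C\frac\lambda{L^2}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $i$ and condition on the walk up to time $im$. Apply Lemma \ref{hit}, with exponent $a+4$, to the later blocks, taking for $\omega$ a translate of $\Ind_{(A^i)^*}$ or of $\Ind_{(A^i)^+}$. With Lemma \ref{size} this gives
\[
\Big\|\sum_{j>i}\big(|(A^i)^*\cap(A^j)^+|+|(A^i)^+\cap(A^j)^*|\big)\Big\|_p\le C\frac{m\lambda}{L^3},\qquad
\Big\|\sum_{j>i}|(A^i)^+\cap(A^j)^+|\Big\|_p\le C\frac{m\lambda}{L^2}.
\]
Summing over $i$ proves \eqref{omega}.

Suppose in addition that $m\le nL^{-4}$, and take $N=\lfloor n/m\rfloor$. Summing \eqref{pointwise} over $x$ and taking expectations, we obtain $\mu_n=\mu_m+O(\lambda/L^3)$ and $\rho_n=\rho_m+O(\lambda/L^2)$. The last incomplete block accounts only for $O(m/n)$ here. For general $s$, take $m=\lfloor nL^{-a-4}\rfloor$ and apply this comparison, with exponent $a+5$, to both pairs $(n,m)$ and $(s,m)$. This gives the first two bounds in \eqref{slow}. The third follows because $|\mu_n|\le C/L^2$ and $\rho_n,\rho_s\ge c/L$.
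\end{proof}

We can now prove the planar counterpart of Lemma \ref{prop3}.

\begin{lemma}\label{prop2}
For $p\ge2$ and $1\le s,t\le n$,
\[
\big\|V_F(\calR_s,\tR_t)-2\theta_n|\calR_s\cap\tR_t|\big\|_p\le C\frac{n\lambda^2}{L^4}.
\]
\end{lemma}

\begin{proof}
If at least one of the sets $P,P'\subseteq K$ is $\emptyset$ or $K$, then \textbf{A}\ref{A2} gives
\[
f(P)+f(P')-f(P\cup P')=f(P)\Ind_{\{0\in P'\}}+\Ind_{\{0\in P\}}f(P').
\]
Hence, by \eqref{defect},
\[
V_F(\calR_s,\tR_t)=\sum_{x\in\tR_t}f((\calR_s)_x)+\sum_{x\in\calR_s}f((\tR_t)_x)+O\big(|\calR_s^*\cap\tR_t^*|\big).
\]
In view of \eqref{inter2} and the symmetry between the two walks, it suffices to prove that
\begin{equation}\label{goal2}
\Big\|\sum_{x\in\tR_t}\big(f((\calR_s)_x)-\theta_n\Ind_{\calR_s}(x)\big)\Big\|_p\le C\frac{n\lambda^2}{L^4}.
\end{equation}

Choose an odd $m$ comparable to $nL^{-4p-4}$, and put $N=\lfloor s/m\rfloor$ and $i_0=\lceil L^{4p}\rceil$. By \eqref{slow} and \eqref{inter2}, replacing $\theta_n$ by $\theta_m$ in \eqref{goal2} costs at most $Cn\lambda^2/L^4$. Replacing $\calR_s$ by $\calR_{Nm}$ costs at most $Cm$.

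Let $h(P)=f(P)-\theta_m\Ind_{\{0\in P\}}$. By \eqref{pointwise}, the resulting sum differs from $\sum_{x\in\tR_t}\sum_{i\le N}h(A^i_x)$ by at most
\[
C\omega_1(\tR_t)+CL^{-1}\omega_2(\tR_t).
\]
The weights $\omega_1,\omega_2$ are independent of $\tR_t$ and bounded by $N^2\le L^{8p+9}$. Lemma \ref{hit}, applied conditionally on $S$, and \eqref{omega} show that this difference has $L^p$ norm at most $Cn\lambda^2/L^4$.

The blocks $i\le i_0$ contribute at most $Ci_0m\le CnL^{-4}$. What is left is $Y=\sum_{x\in\tR_t}W(x)$, with $W$ as in Lemma \ref{average}. That lemma applies, because $\E\sum_xh(A^1_x)=0$ by the definition of $\theta_m$. It gives
\[
\E Y^2\le C(i_0m)^{-1}Nm^2n\le Cn^2/i_0 .
\]
Since $|Y|\le|W|_1\le Cn$, we conclude that $\E|Y|^p\le Cn^p/i_0\le C(nL^{-4})^p$. This proves \eqref{goal2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Fix $n$ and consider the local functional $D(A)=F(A)-2\theta_n|A|$. Choose $N=2^q$ with $L^8\le N<2L^8$, and partition $(0,n]$ into $N$ intervals of length at most $\lceil n/N\rceil$. We apply Lemma \ref{decomp} to $D$. Since $|U_j|\le Cn/N$,
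\[
\Big\|\sum_j\overline U_j\Big\|_p\le Cn/\sqrt N\le CnL^{-4}.
\]
In round $l\le q$, the intervals being merged have length at most $m_l=2^{l-1}\lceil n/N\rceil$, and $nL^{-9}\le m_l\le n$. Use \eqref{reverse}, and then Lemma \ref{prop2} and \eqref{inter2} with $m_l$ in place of $n$. Together with \eqref{slow} they give, for $(r,s,t)\in I_l$,
\[
\|V^D_{r,s,t}\|_p\le C\frac{m_l\lambda^2}{L^4}+C|\theta_n-\theta_{m_l}|\frac{m_l\lambda}{L^2}+C\le C2^{l-q}\,\frac{n\lambda^2}{L^4}.
\]
There are at most $2^{q-l+1}$ such triples, so $\|\overline\Delta_l\|_p\le C2^{(l-q)/2}n\lambda^2/L^4$. Summing over $l$ proves \eqref{T2a}.

Let $Y_n=\overline F_n-2\theta_n\overline{|\calR_n|}$. By \eqref{T2a},
\[
\Prob(|Y_n|>nL^{-4+\eps})\le C\lambda^{2p}L^{-\eps p}.
\]
For large $k$ choose $k^5$ almost equally spaced integers in $(2^k,2^{k+1}]$. If $p$ is large, the above probabilities are summable over all chosen integers, so \eqref{T2b} holds along them. Both $F_n$ and $|\calR_n|$ have bounded increments. Hence $|\theta_{n+1}-\theta_n|\le CL/n$ and $|Y_{n+1}-Y_n|\le CL$. Consecutive chosen integers are at most $CnL^{-5}$ apart, so $Y_n$ varies by at most $CnL^{-4}$ between them. This proves \eqref{T2b}. The assertions about $\beta_F$ are Lemmas \ref{betaexists} and \ref{betapos}.
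\end{proof}

\section{Appendix: The Limiting Constants}\label{App}

\subsection*{The three-dimensional process}
We rewrite $\kappa_F$ as the mean defect of two independent patterns.

\begin{lemma}\label{kappapos}
Assume \textbf{A}\ref{A1} and $d=3$. If $F(A)=|\partial A|$, then $\kappa_F>0$.
\end{lemma}

\begin{proof}
Let $G(x)=\sum_{t\ge0}\Prob(S_t=x)$ and $e_J(b)=\Prob(\tau^b_J=\infty)$. The walk started at $y$ visits a finite set $J$ at some time $t\ge0$ with probability $\sum_{b\in J}G(b-y)e_J(b)$. Define a finite measure on the subsets of $K$ by
\[
\nu(P)=\sum_{y\in K}e_K(y)\,\Prob\big(\{y+S_t:t\ge0\}\cap K=P\big).
\]
Since $G$ is symmetric and $\sum_{y\in K}G(y-b)e_K(y)=1$ for $b\in K$, every $J\subseteq K$ satisfies
\begin{equation}\label{nu}
\nu\{P:P\cap J\ne\emptyset\}=\sum_{b\in J}e_J(b)\sum_{y\in K}G(b-y)e_K(y)=\Capa(J).
\end{equation}
It follows that
\begin{equation}\label{twobody}
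\Capa(\{0\})^2\,\kappa_F=\sum_{P,P'}\nu(P)\nu(P')\big(f(P)+f(P')-f(P\cup P')\big).
\end{equation}
Indeed, both sides are linear in $f$, and for $f(P)=\Ind_{\{P\cap J\ne\emptyset\}}$ the bracket equals $f(P)f(P')$.

For the boundary, $f(P)=\Ind_{\{0\in P\}}-\Ind_{\{P=K\}}$. We have
\[
\Ind_{\{P=K\}}+\Ind_{\{P'=K\}}-\Ind_{\{P\cup P'=K\}}\le\Ind_{\{P=K\}}\Ind_{\{P'=K\}},
\]
so the right side of \eqref{twobody} is at least $\Capa(\{0\})^2-\nu(K)^2$. Here $\nu(K)$ is the mass of the single pattern $P=K$. Take $z\in K\setminus\{0\}$. By \eqref{nu},
\[
\Capa(\{0\})-\nu(K)\ge\nu\{P:0\in P,\ z\notin P\}=\Capa(\{0,z\})-\Capa(\{z\})=\frac2{G(0)+G(z)}-\frac1{G(0)} .
\]
Finally, $G(z)=\Prob(\tau_{\{z\}}<\infty)\,G(0)<G(0)$. Otherwise, by symmetry, the walk would almost surely go from $0$ to $z$ and back, contradicting transience. Hence $\nu(K)<\Capa(\{0\})$ and $\kappa_F>0$.
\end{proof}

\subsection*{The planar process}
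We keep the notation and the assumptions of Section \ref{S2}. For the boundary, the next two lemmas recover results of \cite{Ok,DGK}. We include proofs because we need them for other functionals as well.

\begin{lemma}\label{betaexists}
The sequence $\mu_n\log^2n$ converges to a finite limit $\beta_F$.
\end{lemma}

\begin{proof}
Take expectations in the definition of $V^D_{0,n,2n}$ for $D(A)=F(A)-2\theta_n|A|$. By Lemma \ref{prop2} and \eqref{reverse},
\[
\mu_{2n}-\mu_n=2\theta_n(\rho_{2n}-\rho_n)+O(\lambda^2/L^4).
\]
Write $\rho_{2n}=\rho_n(1+x)$. By \eqref{slow}, $|x|\le C\lambda/L$. Since $\theta_n\rho_n=\mu_n$ and $|\mu_n|\le C/L^2$,
\[
\mu_{2n}=\mu_n(1+2x)+O(\lambda^2/L^4)=\mu_n(1+x)^2+O(\lambda^2/L^4).
\]
Dividing by $\rho_{2n}^2$ gives $\mu_{2n}/\rho_{2n}^2-\mu_n/\rho_n^2=O(\lambda^2/L^2)$. These errors are summable along $n=2^k$. By \eqref{rn}, $\mu_n\log^2n$ therefore converges along powers of two, and \eqref{slow} extends the convergence to all $n$.
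\end{proof}

\begin{lemma}\label{betapos}
We have $\beta_F>0$ for $F(A)=|\partial A|$. For simple random walk the same holds for the functional \eqref{holes}.
\end{lemma}

\begin{proof}
Let $a_t$ and $b_t$ be as in \eqref{pair}, with $z=e_1$. Both are non-increasing, and $a_t\le\min(b_t,r_t)$. By \eqref{lastexit} and symmetry,
\[
2\sum_{t<4n}a_t=\E|\calR_{4n}-\{0,e_1\}|\ge\E|\calR_{4n}| .
\]
The left side is at most $2\sum_{t<n}r_t+6na_n$. By \eqref{rn} we get $a_n\ge(1/3+o(1))r_n$. Now \eqref{pair} gives $\E|\partial\calR_n|\ge na_n^2\ge cn/L^2$.

For simple random walk and $1\le t\le n-8$, consider the following event. The sites $S_t$ and $S_t+e_1$ are not visited at times $1,\dots,t-1$. The next eight steps run once around the square of eight sites surrounding $S_t+e_1$, ending at $S_t$. After that, $S_t+e_1$ is not visited up to time $n$. This event has probability at least $4^{-8}a_{t-1}b_{n-t-8}\ge4^{-8}a_n^2$, and on it $\{S_t+e_1\}$ is a hole. Different values of $t$ give different holes, since $t$ is the time of the first visit to $S_t$. Hence $\E H_n\ge cn/L^2$.
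\end{proof}

\end{document}
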